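\documentclass[twocolumn,prl]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\per}{\operatorname{per}}
\newcommand{\ket}[1]{\left\vert #1\right\rangle}
\newcommand{\bra}[1]{\left\langle #1\right\vert}
\newcommand{\proj}[1]{\ket{#1}\!\bra{#1}}
\newcommand{\GHZ}{\mathrm{GHZ}}

\begin{document}

\title{Exact multiphoton entanglement filters from environmental selection
in passive linear optics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a passive optical network, operated in the coincidence basis
with no ancillary photons, can transmit one multipartite entangled state
and block every state orthogonal to it. We give such networks for the GHZ
state of any even number $N$ of photons (transmission $2^{2-N}$), for the
four-photon cluster state (transmission $1/9$), and for
repetition-encoded graph states on arbitrary trees. Any input that overlaps
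the target, pure or mixed, emerges with unit fidelity. For odd $N$, the GHZ
state is filtered exactly with one ancillary photon, or to any accuracy
with none. We also prove two limits on ancilla-free networks. None filters
a genuinely entangled three-photon state exactly, and an exact $N$-photon
GHZ filter has transmission at most $4(2/3)^{N}$.
\end{abstract}
\maketitle

An environment that damps some states faster than others makes a selection
among them. The survivors are usually classical pointer states \cite{zurek},
but an engineered environment can favor entangled ones \cite{vwc}. For
propagating photons, a device that performs this selection is called an
entanglement filter. Its ideal form is the many-photon analogue of a
polarizer: one entangled state passes, all orthogonal states are blocked,
and nothing needs to be known about the input.

Existing filters meet this ideal only in part. Parity filters, based on
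ancillary photons \cite{ht,okamoto,limbeige} or on Rydberg interactions
\cite{ye}, pass a two-dimensional subspace. Zu \textit{et al.} \cite{zu}
used a lossy interferometer to select a Bell state with $94.7\%$ fidelity.
Their input has to lie in the span of $\ket{HV}$ and $\ket{VH}$, since the
interferometer treats all symmetric polarization states alike. For two
photons, Hong-Ou-Mandel interference followed by coincidence detection is
an exact filter for the singlet \cite{hom,bm}. The recent anti-parity-time
and dark-state filters \cite{selim,longhi} work at any photon number, but
they select the state $(b^{\dagger})^{N}\ket{0}$ in which all photons share
one supermode. That state is entangled between modes, and its component
with one photon per port is a product state. The $N$-level singlet of $N$
photons can be filtered by a sequence of multiports, provided antibunching
is selected after every stage \cite{piccolini}. GHZ analyzers
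\cite{pz,pankovich,hoven} identify multiphoton entangled states but absorb
them.

Here we construct ideal filters for an infinite family of genuinely
multipartite entangled states. They use only beam splitters, attenuators
and one final coincidence detection, and they act as exact rank-one
projectors on the whole $2^{N}$-dimensional polarization space. To our
knowledge, no filter of this kind was known for more than two photons. We
also prove that none exists for three, so our four-photon filters are the
smallest possible multipartite ones. The work is theoretical. We assume
photons that are indistinguishable apart from path and polarization and,
as in Ref.~\cite{zu}, success is established only at the final detection.

Let one photon enter each of $N$ ports, and write $s_{i}=0$ or $1$ for the
polarization $H$ or $V$ at port $i$. A passive network, with vacuum at all
other inputs, is described by the $2N\times 2N$ matrix $M$ of single-photon
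amplitudes from the input modes $(i,s_{i})$ to the output modes
$(j,s_{j}^{\prime})$. It obeys $\Vert M\Vert\leq 1$, and every such matrix
can be built from two lossless interferometers \cite{reck} with attenuators
between them. We keep the events with one photon at each output port. The
resulting operator $K$ on the polarization space has permanents as its
matrix elements \cite{scheel},
\begin{equation}
\bra{s^{\prime}}K\ket{s}=
\per\left[M_{(j,s_{j}^{\prime}),(i,s_{i})}\right]_{j,i=1}^{N}.
\label{K}
\end{equation}
We call the network a filter for $\ket{\psi}$ with transmission $T>0$ and
error $\beta$ if, up to a global phase,
\begin{equation}
K=\sqrt{T}\left(\proj{\psi}+E\right),\qquad \Vert E\Vert^{2}\leq\beta .
\label{def}
\end{equation}
When $E$ acts within the complement of $\ket{\psi}$, the number $\beta$ is
the decay ratio of Ref.~\cite{zu}, now imposed on all competing states. The
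filter is exact if $E=0$. It then turns any input $\rho$ into $\ket{\psi}$
with probability $T\bra{\psi}\rho\ket{\psi}$.

Our targets are defined by a tree with $n$ vertices. Give each vertex $v$
an even number of photons $N_{v}\geq\max(2,\deg v)$, let
$N=\sum_{v}N_{v}$, and set
\begin{equation}
\ket{G}=2^{-n/2}\sum_{\sigma\in\{0,1\}^{n}}\chi(\sigma)
\bigotimes_{v}\ket{\sigma_{v}}^{\otimes N_{v}},
\label{G}
\end{equation}
where $\chi(\sigma)$ is the product of $(-1)^{\sigma_{u}\sigma_{v}}$ over
the edges $\{u,v\}$. This is the graph state \cite{hein} of the tree with
each qubit stored in a repetition code, and it is entangled across every
bipartition of the photons. A single vertex gives
$\ket{\GHZ}=(\ket{H}^{\otimes N}+\ket{V}^{\otimes N})/\sqrt{2}$. A single
edge with two photons at each end gives the cluster state
$(\ket{HHHH}+\ket{HHVV}+\ket{VVHH}-\ket{VVVV})/2$. Our main result is that
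\emph{for every state (\ref{G}) there is a passive network without
ancillary photons for which}
\begin{equation}
K=\sqrt{T}\proj{G},\qquad T=2^{2n-N}\,9^{1-n}.
\label{main}
\end{equation}

To build the network, arrange the $N_{v}$ ports of each vertex in a ring.
The $k$th \emph{junction} of the ring consists of the $H$ mode of port $k$
and the $V$ mode of port $k-1$, labeled $0$ and $1$. There are $N$ junctions
in all, and each mode belongs to exactly one. For every edge $\{u,v\}$,
reserve one junction of ring $u$ and one of ring $v$. No junction needs to
be used twice, because $N_{v}\geq\deg v$. The four reserved modes, in the
order $u0,u1,v0,v1$, pass through a \emph{link}
\begin{equation}
L=\frac{1}{\sqrt{6}}
\begin{pmatrix}
1 & 1 & 0 & \sqrt{2}\\
1 & 1 & \sqrt{2} & 0\\
0 & -\sqrt{2} & 1 & 1\\
-\sqrt{2} & 0 & 1 & 1
\end{pmatrix}.
\label{link}
\end{equation}
Each of the other $N-2(n-1)$ junctions passes through a balanced beam
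splitter $h_{\sigma^{\prime}\sigma}=(-1)^{\sigma\sigma^{\prime}}/\sqrt{2}$.
The modes are then recombined into their original ports. We refer to the
beam splitters and links together as elements.

The link is a simple lossy device. On the symmetric and on the
antisymmetric combinations of the two modes of each junction it acts as
\begin{equation*}
\frac{1}{\sqrt{3}}\begin{pmatrix}\sqrt{2}&1\\-1&\sqrt{2}\end{pmatrix}
\quad\text{and}\quad
\frac{1}{\sqrt{3}}\begin{pmatrix}0&-1\\1&0\end{pmatrix},
\end{equation*}
respectively. The first is a $2{:}1$ beam splitter. The second is a crossing
with attenuators of transmittance $1/3$. In particular $\Vert L\Vert=1$.

Some of the ingredients are familiar. A single ring, followed directly by
detectors, is the GHZ analyzer of Refs.~\cite{pz,pankovich}. The $2{:}1$
splitter appears in the postselected controlled-phase gate, which also
succeeds with probability $1/9$ \cite{cz}, and in the Fock-state filter
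\cite{sanaka}. The link was designed with Kasteleyn's idea of choosing
phases so that a permanent behaves like a determinant \cite{kasteleyn}. The
new point is that, once the modes are recombined, one pass through these
elements both tests the input for $\ket{G}$ and leaves the same photons in
$\ket{G}$.

The proof of Eq.~(\ref{main}) uses three properties of the elements. In the
amplitudes (\ref{K}) each mode holds at most one photon at the input and at
the output. Say that a link has occupation $(p,q)$ if its two junctions
hold $p$ and $q$ photons, both at the input and at the output.

(i) A beam splitter does not pass two photons, since $\per h=0$.

(ii) A link does not pass the occupations $(2,1)$, $(1,2)$ or $(2,2)$. In
the first two cases the relevant submatrix of $\sqrt{6}L$ has, after
reordering, the permanent
\begin{equation*}
\per\begin{pmatrix}1&1&b_{0}\\1&1&b_{1}\\c_{0}&c_{1}&1\end{pmatrix}
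=2+(b_{0}+b_{1})(c_{0}+c_{1}).
\end{equation*}
For any polarization of the lone incoming and outgoing photon, one of the
two sums is $\sqrt{2}$ and the other is $-\sqrt{2}$, so the permanent is
zero. For $(2,2)$, the terms of $\per(\sqrt{6}L)$ in which zero, one and two
photons cross in each direction add up to $4-8+4=0$.

(iii) At occupation $(1,1)$, a link takes the polarizations $\sigma,\tau$
to $\sigma^{\prime},\tau^{\prime}$ with amplitude
\begin{equation}
\tfrac{1}{6}\,(-1)^{\sigma\sigma^{\prime}+\tau\tau^{\prime}
+\sigma\tau+\sigma^{\prime}\tau^{\prime}}.
\label{oneone}
\end{equation}
Indeed, the direct term is $1/6$. The exchange term is $-2/6$ if both
$\sigma^{\prime}\neq\tau$ and $\tau^{\prime}\neq\sigma$, and zero otherwise.
Their sum is
$(-1)^{(\sigma^{\prime}+\tau)(\sigma+\tau^{\prime})}/6$, which equals
(\ref{oneone}).

Now suppose that $\bra{s^{\prime}}K\ket{s}\neq 0$. Since $M$ is a direct sum
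over the elements, each element has as many outgoing as incoming photons,
and the permanent is a product of one factor per element. Cut the tree at an
edge and consider the rings on one side, with $m$ ports in total. Their
modes hold $m$ photons at the input and $m$ at the output. These modes make
up a set of complete elements, together with one junction of the cut link.
That junction must therefore conserve its photon number too. Hence every
junction conserves its photon number, and by (i) and (ii) a beam splitter
holds at most one photon and a link at most two.

These capacities add up to $[N-2(n-1)]+2(n-1)=N$. As there are $N$ photons,
every element is full. Return to the cut. The complete elements on the
chosen side comprise $m-1$ junctions and thus hold $m-1$ photons, which
leaves exactly one for the junction of the cut link. So every junction in
the network holds exactly one photon.

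The $k$th junction of a ring receives $(1-s_{k})+s_{k-1}$ photons. It
follows that $s$ takes a constant value $\sigma_{v}$ on each ring, and
likewise $s^{\prime}$ takes a constant value $\sigma_{v}^{\prime}$. For such
strings, multiplying the entries of $h$ and the amplitudes (\ref{oneone})
gives
\begin{equation}
\bra{s^{\prime}}K\ket{s}=
\frac{\chi(\sigma)\chi(\sigma^{\prime})}{2^{N/2-n+1}\,6^{\,n-1}}
\prod_{v}(-1)^{N_{v}\sigma_{v}\sigma_{v}^{\prime}},
\label{amp}
\end{equation}
because each junction of ring $v$ contributes one factor
$(-1)^{\sigma_{v}\sigma_{v}^{\prime}}$, whether or not it lies in a link.
The last product is the only term that correlates the output with the input,
and it equals $1$ when all $N_{v}$ are even. Then
$K=2^{\,n-N/2}\,3^{1-n}\proj{G}$, which proves Eq.~(\ref{main}).

For example, four beam splitters filter the four-photon GHZ state with
$T=1/4$, and they extract it from completely unpolarized photons with
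probability $1/64$. Two beam splitters and one link filter the cluster state
with $T=1/9$. With the input $\ket{H}^{\otimes N}$, a ring produces
$\ket{\GHZ}$ with probability $2^{1-N}$. This equals the rate of the usual
chain of polarizing beam splitters, which needs a suitably prepared input.
For $N=2$ the ring reduces, up to wave plates, to the singlet filter of
Refs.~\cite{hom,bm}.

For a ring with odd $N\geq 3$, the sign in Eq.~(\ref{amp}) survives and $K$
has rank two. There are two remedies. The first is to use a ring of $N+1$
ports, feed one of them with an ancillary photon in
$(\ket{H}+\ket{V})/\sqrt{2}$, and detect that output in the same state.
This multiplies the amplitude by $1/2$ and gives an exact GHZ filter with
$T=2^{-N-1}$. Padding the rings in the same way extends exact filtering to
the states (\ref{G}) with arbitrary $N_{v}\geq 1$.

The second remedy needs no ancilla and uses a tunable loss, as in
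Ref.~\cite{zu}. Replace one beam splitter by an element that absorbs the
antisymmetric mode and passes the symmetric mode with transmittance $\eta$.
All four entries of its matrix are $\sqrt{\eta}/2$. The $N-1$ remaining beam
splitters hold at most one photon each, so the lossy element holds one or
two. If it holds one, the strings are constant. The even number of signs
then cancels, and each of the four amplitudes is
$2^{-(N-1)/2}\sqrt{\eta}/2$. If it holds two, exactly one beam splitter $k$
is empty. The occupations fix all the differences $s_{l}-s_{l-1}$, which are
not all zero, and so they determine a single string
$s=s^{\prime}=s^{(k)}$. Its amplitude is $\pm 2^{-(N-2)/2}\eta/2$. Thus
\begin{equation}
K=\sqrt{T}\Big(\proj{\GHZ}+\sqrt{\tfrac{\eta}{2}}
\sum_{k=1}^{N-1}\pm\,\vert s^{(k)}\rangle\langle s^{(k)}\vert\Big)
\label{odd}
\end{equation}
with $T=2^{1-N}\eta$, and the error $\beta=\eta/2$ can be made as small as
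desired.

Further targets follow by placing polarization-dependent attenuators
$D^{\dagger}$ before the network and $D=\bigotimes_{i}D_{i}$ after it, which
replaces $K$ by $DKD^{\dagger}$. Every superposition of two product states
is proportional to some $D\ket{\GHZ}$. All such states therefore have exact
filters for even $N$, and filters of arbitrarily small error for odd $N$.
They are dense among pure three-qubit states \cite{dvc}, so every
three-photon polarization state can be filtered to any accuracy.

For three photons the error cannot be removed by a better design. We prove
in Appendix A that \emph{no passive network without ancillary photons is an
exact filter for a genuinely entangled three-photon state}, whatever the
number of internal levels. The single ancilla used above is therefore
necessary for $N=3$. It also follows that, for any such target, $T$ must
tend to zero with $\beta$, as it does in Eq.~(\ref{odd}). Otherwise the
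compactness of the set $\Vert M\Vert\leq 1$ would yield an exact filter in
the limit.

The exponential decrease of the transmission with $N$ is also unavoidable.
Let $T_{N}$ be the largest transmission of an exact GHZ filter among all
passive networks without ancillary photons. The ring and the bound proved in
Appendix B give, for even $N$,
\begin{equation}
4\,(1/2)^{N}\leq T_{N}\leq 4\,(2/3)^{N}.
\label{bounds}
\end{equation}

\begin{table}[t]
\begin{tabular}{|l|c|c|c|}
\hline
Target & Ancillas & $T$ & $\beta$\\ \hline
GHZ, even $N$ & $0$ & $2^{2-N}$ & $0$\\ \hline
Four-photon cluster & $0$ & $1/9$ & $0$\\ \hline
Tree state (\ref{G}) & $0$ & $2^{2n-N}9^{1-n}$ & $0$\\ \hline
GHZ, odd $N$ & $1$ & $2^{-N-1}$ & $0$\\ \hline
GHZ, odd $N$ & $0$ & $2^{1-N}\eta$ & $\eta/2$\\ \hline
\end{tabular}
\caption{Transmission and error of the filters constructed in the text.
Each entry holds for arbitrary input polarization states.}
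\end{table}

The filters, collected in Table I, tolerate several changes of the setup.
The output of an exact filter does not depend on the input state at all.
Phase shifts and losses on the modes before or after the elements multiply
$K$ by local operators. They can deform the selected state locally, but $K$
keeps rank one. Uniform loss only rescales $T$. Finally, suppose that all
beam splitters of an even GHZ ring with $N\geq 4$ have the same imbalance,
with transmittance and reflectance differing by $\delta$. The favored state
is still exactly $\ket{\GHZ}$, and Appendix C shows that
$\beta\leq(N\delta/2)^{2}$. For four photons and $51{:}49$ splitters this
gives $\beta\leq 1.6\times 10^{-3}$.

In summary, environmental selection in passive linear optics can single out
a GHZ, cluster or encoded tree state exactly from an arbitrary multiphoton
input. Three questions remain open: the true exponential rate in
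Eq.~(\ref{bounds}), the existence of exact ancilla-free filters for odd
$N\geq 5$, and the extension from trees to graphs with cycles.

\textbf{Appendix A: No exact filter for three photons.}
Let each port carry any finite number of internal modes, and let $M_{ji}$ be
the block of $M$ from input port $i$ to output port $j$. Contracting $K$
with internal vectors $x_{i}$ at the inputs and $y_{j}$ at the outputs gives
the polynomial
\begin{equation*}
F(x,y)=\per\left[y_{j}^{\mathsf{T}}M_{ji}x_{i}\right]_{j,i=1}^{3}.
\end{equation*}
Suppose that $K$ is an exact filter for a genuinely entangled state. Then
$F=f(x)g(y)$ with nonzero trilinear forms $f$ and $g$. A multilinear form
can factorize only across a bipartition of the ports, so $f$ and $g$ are
irreducible cubics. By unique factorization, $F$ has no factor of degree one
or two.

For each $j$, let $R_{j}(x)$ be the matrix with the three columns
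$M_{ji}x_{i}$. We claim that it has a $2\times 2$ minor $\Delta_{j}(x)$ that
is not identically zero. Assume not. Since $F\neq 0$, some block $M_{ji}$ is
nonzero. If only one is, the quadratic $y_{j}^{\mathsf{T}}M_{ji}x_{i}$
divides $F$. If several are, then, because the $x_{i}$ vary independently,
their ranges are all the same line $\mathbb{C}e$, and
$y_{j}^{\mathsf{T}}e$ divides $F$. Both cases are impossible, which proves
the claim. Also, since $F\neq 0$, for each $i$ some component
$\ell_{i}(x_{i})$ of some $M_{ji}x_{i}$ is a nonzero linear form.

The irreducible cubic $f$ divides none of the $\Delta_{j}$ or $\ell_{i}$,
and hence does not divide their product. By the Nullstellensatz there is a
point $x$ with $f(x)=0$ at which all six are nonzero. Fix this point. As
$y_{j}$ varies, the $j$th row of the matrix in $F$ ranges over the row space
$W_{j}\subseteq\mathbb{C}^{3}$ of $R_{j}(x)$, and $\dim W_{j}\geq 2$. The
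permanent thus vanishes for all rows $a\in W_{1}$, $b\in W_{2}$,
$c\in W_{3}$. It can be written as $b^{\mathsf{T}}S(a)c$, where
\begin{equation*}
S(a)=\begin{pmatrix}0&a_{3}&a_{2}\\a_{3}&0&a_{1}\\a_{2}&a_{1}&0\end{pmatrix},
\qquad \det S(a)=2a_{1}a_{2}a_{3}.
\end{equation*}
A nondegenerate bilinear form on $\mathbb{C}^{3}$ cannot vanish on a pair of
planes, so $a_{1}a_{2}a_{3}=0$ throughout $W_{1}$. Hence $W_{1}$ is a
coordinate plane. By symmetry, each $W_{j}$ is the plane on which some
coordinate $k_{j}$ vanishes.

If the $k_{j}$ are not all equal, there is a permutation $\pi$ with
$\pi(j)\neq k_{j}$ for every $j$. Its permutation matrix has its $j$th row
in $W_{j}$ and has permanent $1$, a contradiction. If they all equal $i$,
then $M_{ji}x_{i}=0$ for every $j$, contradicting $\ell_{i}(x_{i})\neq 0$.
This completes the proof.

\textbf{Appendix B: Upper bound on the transmission.}
Let $A$ and $B$ be the $N\times N$ blocks of $M$ that take the $H$ input
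modes to the $H$ and to the $V$ output modes. For an exact GHZ filter,
Eq.~(\ref{K}) gives $\vert\per A\vert=\vert\per B\vert=\sqrt{T}/2$. The
matrices $P=A^{\dagger}A$ and $Q=B^{\dagger}B$ obey $P+Q\leq I$. We show
that this condition alone implies
$\vert\per A\,\per B\vert\leq(2/3)^{N}$.

For independent uniform phases $z_{j}$, extracting the coefficient of
$z_{1}\cdots z_{N}$ gives the known formula
$\per A=\mathbb{E}_{z}\prod_{j}\bar{z}_{j}(Az)_{j}$ \cite{glynn}. Applying
$\vert\zeta\vert\leq\sqrt{3/(4e)}\,\exp(2\vert\zeta\vert^{2}/3)$ to each
factor yields
\begin{equation*}
\vert\per A\vert\leq\left(\tfrac{3}{4e}\right)^{N/2}
\mathbb{E}_{z}\exp\left(\tfrac{2}{3}z^{\dagger}Pz\right).
\end{equation*}
Let $\xi$ be a circular complex Gaussian vector with covariance $2P/3$. The
last exponential equals
$\mathbb{E}_{\xi}\exp(2\,\mathrm{Re}\,\xi^{\dagger}z)$. Averaging first over
$z$ turns its mean into
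$\mathbb{E}_{\xi}\prod_{j}\phi(\vert\xi_{j}\vert^{2})$, where
$\phi(x)=\sum_{k\geq 0}x^{k}/(k!)^{2}$.

We next show that $\phi(x)\leq c\,e^{3x/4}$ for $x\geq 0$, with $c=1.09$.
In the Taylor series of $c\,e^{3x/4}-\phi(x)$, all coefficients of order
$k\geq 2$ are positive, because $(3/4)^{k}k!\geq 1$. The difference is
therefore at least
\begin{equation*}
0.09-0.1825\,x+0.0565\,x^{2}+0.0488\,x^{3}.
\end{equation*}
The tangent bounds $x^{2}\geq 1.6x-0.64$ and $x^{3}\geq 1.92x-1.024$ show
that this is at least $0.003+0.001x>0$.

Since $\mathbb{E}_{\xi}\exp(3\Vert\xi\Vert^{2}/4)=1/\det(I-P/2)$, we obtain
\begin{equation*}
\vert\per A\vert\leq\frac{(3c^{2}/4e)^{N/2}}{\det(I-P/2)},
\end{equation*}
and the same bound holds for $B$ with $Q$ in place of $P$. Now
$I-Q/2\geq(I+P)/2$, and $(1-p/2)(1+p)/2\geq 1/2$ for each eigenvalue
$p\in[0,1]$ of $P$. The product of the two determinants is thus at least
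$2^{-N}$. Therefore
\begin{equation*}
T/4=\vert\per A\,\per B\vert\leq\left(3c^{2}/2e\right)^{N}<(0.656)^{N},
\end{equation*}
which gives the upper bound in Eq.~(\ref{bounds}).

\textbf{Appendix C: Unbalanced beam splitters.}
Let $N\geq 4$ be even, and let every junction of the ring have the matrix
$\left(\begin{smallmatrix}t&r\\r&-t\end{smallmatrix}\right)$, with $t,r>0$,
$t^{2}+r^{2}=1$ and $\delta=t^{2}-r^{2}$. The occupations of the junctions
are conserved. On the two constant strings, $K$ has diagonal entries $t^{N}$
and off-diagonal entries $r^{N}$. Its eigenvectors there are
$\ket{H}^{\otimes N}\pm\ket{V}^{\otimes N}$, with eigenvalues
$t^{N}\pm r^{N}$. The ratio of their moduli is
$\tanh(\frac{N}{2}\operatorname{artanh}\vert\delta\vert)
\leq N\vert\delta\vert/2$.

Every other string is determined by its occupations and is therefore an
eigenvector. If it has $w\geq 1$ doubly occupied junctions, it also has $w$
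empty ones, and its eigenvalue is $\pm\delta^{w}t^{N-2w}$. Put
$\mu=\max(t,r)$, so that $\mu^{2}\geq\max(1/2,\vert\delta\vert)$. The
modulus of this eigenvalue, divided by $t^{N}+r^{N}$, is at most
$(\vert\delta\vert/\mu^{2})^{w}\leq 2\vert\delta\vert
\leq N\vert\delta\vert/2$. Hence Eq.~(\ref{def}) holds with
$T=(t^{N}+r^{N})^{2}$ and $\beta=(N\delta/2)^{2}$.

\end{document}
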